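# Equilibrium sequences of identical binary stars in Newtonian gravity: exact results on cusps, contact and turning points

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study synchronized binaries of identical fluid stars in Newtonian gravity, without expanding in the tidal deformation. For any Hölder continuous barotropic equation of state, we prove that the effective gravity at the point facing the companion exceeds $\Omega^2a$ along every sequence coming from large separation. Here $2a$ is the gap between the stars. The mass-shedding indicator $\chi$ can therefore vanish only at contact, a behavior previously inferred by extrapolating numerical sequences with adiabatic indices $1.8\le\gamma\le3$. For every polytrope with $\gamma>6/5$ we construct a global connected family of equilibria issuing from infinite separation. It reaches contact unless one of two explicit degenerations occurs, and we do not exclude these. We also prove that turning points of the energy reappear for $\gamma$ just above $4/3$, and give an obstruction to a regular detached cusp in the irrotational case.

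## I. INTRODUCTION

Equilibrium figures of binary stars go back to Roche and Darwin, whose ellipsoidal models are collected in [1]. They now provide initial data for simulations of neutron star mergers, so it matters how a sequence of such figures ends. Earlier work is of three kinds:

(i) approximate analytical treatments, such as the compressible ellipsoids of Lai, Rasio and Shapiro [2];

(ii) numerical sequences, both synchronized and irrotational [3–6];

(iii) existence theorems, obtained by perturbation [7] or by minimizing the energy [8–10].

To our knowledge, the theorems in (iii) all concern widely separated bodies.

Taniguchi, Gourgoulhon and Bonazzola [5] (hereafter TGB) computed sequences of identical polytropes for five indices between $1.8$ and $3$. Their code stops short of the end points, so they extrapolated an indicator $\chi$ of mass shedding. They concluded that synchronized stars reach $\chi=0$ only at contact, whereas irrotational stars reach it while detached. They found turning points of the energy only for $\gamma\gtrsim1.8$ and $\gamma\gtrsim2.3$, respectively.

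Symmetry alone does not give the first conclusion. It makes the center of mass a Lagrange point, but a strongly deformed star might have another one on its own surface.

In the present article we prove that conclusion for a general equation of state (Theorem 1). We also prove a global existence theorem for polytropic sequences (Theorem 2). These are the main results. Two complements concern the irrotational cusp (Proposition 1) and turning points near $\gamma=4/3$ (Theorem 3). The latter effect was found by Shibata, Shapiro and Uryu [11] in an approximate model of supermassive binaries; we establish it for the exact equations.

Several tools are borrowed. Our fixed-point map is a version of Hachisu's self-consistent field method [3]. Strauss and Wu [12] used degree theory to continue single rotating stars. Monotonicity that persists along a branch has been used for planar vortex patches [13,14].

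Section II gives the equations. Section III establishes the monotonicity, and Sec. IV treats large separations. The theorems are proved in Sec. V and summarized in Sec. VI. We set $G=1$.

## II. FORMULATION

### A. Basic equations

We use the corotating frame, with origin at the center of mass and rotation axis $z$. The line of centers is the $x$ axis, with unit vector $\mathbf e$, and $\varpi^2=x^2+y^2$.

The equation of state relates the density to the specific enthalpy, $\rho=f(H)$. The function $f$ is nondecreasing and locally Hölder continuous on $[0,\infty)$, with $f(0)=0$ and $f(H)>0$ for $H>0$. For a polytrope,
$$4\pi\rho=\kappa H^n,\qquad n=1/(\gamma-1).$$
In the synchronized case the Euler equation integrates to
$$H=U+\tfrac12\Omega^2\varpi^2-C,\qquad U(\mathbf r)=\int\frac{\rho(\mathbf r')\,d^3r'}{|\mathbf r-\mathbf r'|}.\tag{1}$$
We use (1) to define $H$ in all space. Then $H\in C^2$ and $\Delta H=2\Omega^2-4\pi\rho$.

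A *detached binary* is a solution of (1) of the following form. One star is a bounded component $S$ of $\{H>0\}$, symmetric in $y$ and in $z$, whose closure lies in $x>0$. The other star is its mirror image. We have $\rho=f(H)$ in the stars and $\rho=0$ elsewhere. The binary is *regular* if $\nabla H\ne0$ on $\partial S$.

A *sequence* is a connected set of detached binaries. The topology is that of Hausdorff convergence of $\bar S$ together with $C^2_{\rm loc}$ convergence of $H$.

Let $M$ be the mass of one star and $H_c$ the maximum of $H$ in $S$. Let $a$ and $b$ be the minimum and maximum of $|\mathbf r|$ on $\bar S$. Following TGB, $\chi$ is the ratio of $\partial_xH$ at the surface point facing the companion to $|\partial_zH|$ at the pole. The pole is the surface point above the maximum of $H$.

Since $\rho\nabla H=\nabla p$, integration gives the force balance and the virial theorem:
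$$\Omega^2\int_S\rho x=\int_S\!\int_S\rho\rho'\,\frac{x+x'}{|\mathbf r+\mathbf r'|^3},\qquad 3\int p=\frac12\int\rho U-\Omega^2\int\rho\varpi^2.\tag{2}$$

### B. Solving procedure for polytropes

The rescaling $H\to\alpha H(\beta\mathbf r)$ maps polytropic binaries to polytropic binaries with another $\kappa$. For $\gamma\ne4/3$, exactly one such rescaling produces prescribed values of $\kappa$ and $M$. It therefore suffices to find the shapes.

Put $\boldsymbol\xi=\mathbf r-\mathbf e/(2\epsilon)$ and $\theta(\boldsymbol\xi)=H(\mathbf r)$. We call a binary *normalized* if $S$ meets the axis in the segment $|\xi_x|<1$ and $\theta(0)=1$.

Let $B$ be the ball $|\boldsymbol\xi|<L$, with $L\ge2$. Let $X$ be the affine space of functions $\theta\in C^1(\bar B)$ that are even in $\xi_y$ and $\xi_z$ and satisfy $\theta(0)=1$, $\theta(\pm\mathbf e)=0$. Write $\boldsymbol\zeta=\boldsymbol\xi+\boldsymbol\xi'$. We define a map $\mathcal T(\theta,\epsilon)$ in four steps.

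(a) Let $S(\theta)$ be the component of $\{\theta>0\}$ containing the origin. Put $\sigma=\theta^n/4\pi$ in $S(\theta)$ and $\sigma=0$ elsewhere.

(b) Define
$$s=\frac{\iint\sigma\sigma'\,(1+\epsilon\zeta_x)\,|\mathbf e+\epsilon\boldsymbol\zeta|^{-3}}{\int\sigma\,(\frac12+\epsilon\xi_x)}.$$

(c) Form the potential
$$\Phi=\int\frac{\sigma'\,d^3\xi'}{|\boldsymbol\xi-\boldsymbol\xi'|}+\epsilon\int\frac{\sigma'\,d^3\xi'}{|\mathbf e+\epsilon\boldsymbol\zeta|}+\tfrac12\epsilon^3s\,\varpi^2.$$

(d) Let $\Pi\Phi$ be $\Phi$ minus the affine function of $\xi_x$ that agrees with it at $\pm\mathbf e$. Set $\kappa=1/\Pi\Phi(0)$ and $\mathcal T=\kappa\,\Pi\Phi$.

The domain $\mathcal O$ of $\mathcal T$ is the open set of pairs $(\theta,\epsilon)$ satisfying these conditions:

- $\theta>0$ on the open segment between $\pm\mathbf e$;
- the closure of $S(\theta)$ lies in $B\cap\{1+2\epsilon\xi_x>0\}$;
- $\nabla\theta\ne0$ on $\partial S(\theta)$;
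- $\Pi\Phi(0)>0$.

The map $\mathcal T$ is continuous. It is locally compact, because potentials of bounded densities are bounded in $C^{1,\alpha}$.

A fixed point satisfies $\theta=\kappa\Phi+c+\lambda\xi_x$ for some constants $c,\lambda$. We have $\int\sigma\,\partial_x\theta=0$, and step (b) ensures $\int\sigma\,\partial_x\Phi=0$. Hence $\lambda=0$. A fixed point with $\epsilon>0$ is thus a regular binary, with $\rho=\kappa\sigma$ and $\Omega^2=\kappa\epsilon^3s$. Conversely, by (2), every normalized regular binary with $\bar S\subset B$ is a fixed point. On these solutions the topology of $X\times\mathbb R$ agrees with that of Sec. II A, by Schauder estimates.

Write $N=(-\Delta)^{-1}$ for the Newtonian operator. Then
$$\Pi\Phi=\Pi\big[N(4\pi\sigma)+\epsilon^3V\big],\quad V=\frac1{\epsilon^2}\int\sigma'\Big[\frac1{|\mathbf e+\epsilon\boldsymbol\zeta|}-1+\epsilon\zeta_x\Big]d^3\xi'+\frac s2(\xi_x^2+\xi_y^2).\tag{3}$$
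This formula extends $\mathcal T$ smoothly in $\epsilon$ through $\epsilon=0$.

## III. ORDERING OF THE DENSITY

Consider the vector fields
$$D_1=y\partial_x-x\partial_y,\qquad D_2=z\partial_x-x\partial_z,\qquad D_3=-\partial_z.$$
To them we attach the regions $Q_1=\{x,y>0\}$, $Q_2=\{x,z>0\}$ and $Q_3=\{z>0\}$. Define
$$A_1=D_1H/y,\qquad A_2=D_2H/z,\qquad A_3=D_3H/z.$$
Since $H$ is even in $y$, we have $\partial_yH/y=\int_0^1\partial_y^2H(x,ty,z)\,dt$, and similarly for $z$. The $A_i$ are therefore continuous, and depend continuously on $H\in C^2_{\rm loc}$.

We call a binary *ordered* if $A_1,A_2,A_3\ge0$ in $S$.

**Lemma 1.** *Let $\rho\ge0$ be Hölder continuous, compactly supported, even in $x,y,z$ and not identically zero. Suppose that $\rho$ vanishes on $x=0$ and that $D_i\rho\ge0$ in $Q_i$ as distributions. Then $D_1U/y$ and $D_2U/z$ are strictly positive for $x>0$, and $D_3U/z$ is strictly positive everywhere.*

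*Proof.* Each $D_i$ commutes with the Laplacian. The function $v=D_iU$ is thus $C^1$ and superharmonic in $Q_i$. It vanishes on $\partial Q_i$ by symmetry, and tends to zero at infinity. Hence $v\ge0$.

If $v\equiv0$, then $\rho$ is invariant under the flow of $D_i$. For $i=1,2$, every orbit meets $x=0$. For $i=3$, every orbit leaves the support. In either case $\rho\equiv0$, which is excluded.

So $v>0$ in $Q_i$. Hopf's lemma gives a positive normal derivative on the face $y=0$ or $z=0$, which is the assertion there. ∎

The centrifugal term drops out of $D_1H$ and $D_3H$, and it adds $\Omega^2x>0$ to $A_2$. Under the hypotheses of Lemma 1, all three $A_i$ are therefore strictly positive in $x>0$.

To interpret this, write $(y,z)=t(\cos\psi,\sin\psi)$. On a sphere about the origin, the field $\cos\psi\,D_1+\sin\psi\,D_2$ points along a meridian toward the positive $x$ axis. Applied to $H$ it gives $t(A_1\cos^2\psi+A_2\sin^2\psi)$. Consequently:

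**(M)** On each hemisphere $|\mathbf r|={\rm const}$, $x\ge0$, both $U$ and $H$ increase strictly along the meridians toward the axis.

**Lemma 2.** *If one member of a sequence is ordered, then all its members are.*

*Proof.* The property is clearly closed. To see that it is open, take an ordered binary. Along a flow line of $D_i$ in $Q_i$, the density is continuous, and it is nondecreasing wherever it is positive. It is thus nondecreasing on the whole line, and Lemma 1 applies.

Hence $A_i>0$ on a neighborhood of the compact set $\bar S\subset\{x>0\}$. This persists for nearby binaries. Connectedness completes the proof. ∎

Widely separated stars that are $C^2$-close to spherical equilibria are ordered. Indeed, $\partial_yH/y$ and $\partial_zH/z$ are then bounded above on $S$ by a negative constant, $\partial_xH$ is bounded, and $x$ is large.

## IV. WIDELY SEPARATED STARS

For $0<n<5$, let $\theta_0(\xi)$ be the Lane–Emden function with its first zero at $\xi=1$. It satisfies
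$$\Delta\theta_0+\kappa_0(\theta_0)_+^n=0,\qquad\theta_0(0)=1.$$
Its mass is $m_0=-\theta_0'(1)$. It is a fixed point of $\mathcal T(\cdot,0)$. Put $q=n\kappa_0\theta_0^{n-1}$ in the unit ball and $q=0$ outside.

The next lemma rests on the known nondegeneracy of polytropes (see [15]). We include the proof in our normalization.

**Lemma 3.** *For small $|\epsilon|$, the map $\mathcal T(\cdot,\epsilon)$ has exactly one fixed point $\theta_\epsilon$ near $\theta_0$. It depends continuously on $\epsilon$, and $I-D_\theta\mathcal T$ is invertible there. For small $\epsilon>0$ the corresponding binary is ordered.*

*Proof.* We first check that $\mathcal T$ is $C^1$ near $(\theta_0,0)$. This is clear for $n\ge1$.

Let $n<1$ and $1<p<3/(3-n)$. For $\theta$ near $\theta_0$, the gradient is bounded away from zero near the unit sphere. So the integral of $|\theta|^{(n-1)p}$ over any ball of radius $\delta$ is $O(\delta^{3-(1-n)p})$. It follows that $|\theta(\boldsymbol\xi')|^{n-1}|\boldsymbol\xi-\boldsymbol\xi'|^{-2}$ is bounded in $L^p$, uniformly in $\boldsymbol\xi$ and $\theta$. Vitali's theorem justifies differentiating under the integral and gives continuity of the derivative.

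Since $D_\theta\mathcal T$ is compact, invertibility follows from injectivity. An element $\phi$ of the kernel at $(\theta_0,0)$ satisfies
$$\phi=N\big(q\phi+k\kappa_0(\theta_0)_+^n\big)+c+\lambda\xi_x,\qquad\phi(0)=\phi(\pm\mathbf e)=0,$$
where $k$ is the relative variation of $\kappa$. Expand $\phi$ in spherical harmonics. For $l\ge2$, each radial coefficient obeys
$$\phi_l(\xi)=\frac1{2l+1}\int_0^1\frac{\xi_<^l}{\xi_>^{l+1}}\,q\,\phi_l\,\xi'^2d\xi'.$$
The positive function $w=-\theta_0'$ obeys the same equation with $l=1$. The kernel for $l\ge2$ is at most $3/5$ of the kernel for $l=1$. Thus the finite number $\sup_{(0,1]}|\phi_l|/w$ is at most $3/5$ of itself, and $\phi_l=0$.

By uniqueness for the radial equations, the parts with $l=0$ and $l=1$ give
$$\phi=\tfrac k2\xi\theta_0'+c_1\partial_x\theta_0.$$
The conditions at $\pm\mathbf e$ force $k=c_1=0$. The implicit function theorem now applies.

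Schauder estimates give $\theta_\epsilon\to\theta_0$ in $C^2$. The last remark of Sec. III then shows that the binary is ordered. ∎

We denote the sequence $\{\theta_\epsilon:0<\epsilon\le\epsilon_0\}$ by $\Gamma$.

## V. RESULTS

### A. Equilibrium sequences

**Theorem 1.** *Take any equation of state as in Sec. II A. Consider a sequence containing one ordered member, for example a widely separated and nearly spherical one. Every member has the following properties.*

*(i) The star $S$ meets the axis in the segment $a<x<b$. Within the ball $|\mathbf r|\le b$, we have $H>0$ exactly in the two stars. Moreover $\nabla H\ne0$ at every surface point off the axis.*

*(ii) At the point facing the companion,*
$$\partial_xH(a,0,0)>\Omega^2a.\tag{4}$$
*In particular, $\chi>0$ as long as the stars are detached.*

*(iii) At the far point,*
$$-\partial_xH(b,0,0)\ge\frac{2M}{b^2}-\Omega^2b.\tag{5}$$
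*The binary is therefore regular whenever $\Omega^2b^3<2M$.*

*Proof.* By Lemma 2 every member is ordered, so (M) holds.

(i) The radii of the points of $S$ fill the interval $(a,b)$. By (M), the meridian from any point of $S$ to the axis stays in $\{H>0\}$, and hence in $S$. Thus $S$ contains the stated segment, and $H$ vanishes at its two ends.

By (M) again, $H\le0$ on the spheres $|\mathbf r|=a$ and $|\mathbf r|=b$. Any point between them with $x\ge0$ and $H>0$ is joined to the segment within $\{H>0\}$, so it belongs to $S$. The ball $|\mathbf r|<a$ is empty, so $H$ is subharmonic and negative in it. Off the axis, the derivative of $H$ along the meridian is nonzero.

(ii) The potential $U$ is harmonic in the ball $|\mathbf r|<a$. By (M), it is not constant, and its maximum over the closed ball is attained at $\pm a\mathbf e$. Hopf's lemma gives
$$\partial_xU(a,0,0)>0,\tag{6}$$
which is (4). At the pole, $\partial_zH<0$ because $A_3>0$. Hence $\chi>0$.

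(iii) Consider a unit mass at radius $t<b$, with direction cosine $\mu$ relative to $\mathbf e$. Its contribution to $-\partial_xU(b,0,0)$ is
$$\frac{b-t\mu}{D^3}=\frac1{2b}\Big(\frac1D+\frac{b^2-t^2}{D^3}\Big),\qquad D^2=b^2+t^2-2bt\mu.$$
This function is convex in $\mu$, so its even part increases with $|\mu|$. Its mean over the sphere is $1/b^2$.

The density, averaged about the axis, is even in $\mu$ and nondecreasing in $|\mu|$. By Chebyshev's integral inequality, each shell contributes at least its mass divided by $b^2$. Summing over the shells gives (5). ∎

### B. End points of sequences

We now restrict to polytropes. Let $\mathcal C$ be the connected component containing $\Gamma$ in the set of normalized regular binaries. Theorem 1 applies to all its members.

**Theorem 2.** *For every $\gamma>6/5$, the family $\mathcal C$ contains binaries, labeled $k=1,2,\dots$, that behave in one of the following ways after rescaling to $\kappa=H_c=1$.*

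*(a) They converge to an equilibrium in which the two stars touch.*

*(b) They converge to an equilibrium in which the stars do not touch, with $H=0$ and $\nabla H=0$ at a point $(x_1,0,0)$, $a<x_1\le b$. Either $x_1<b$, so that each star is pinched, or $x_1=b$ and $\Omega^2b^3\ge2M$.*

*(c) The ratio $\Omega^2b^2/H_c$ tends to infinity, so that pressure becomes negligible.*

Convergence here means that $\Omega,a,b$ converge, that $\rho$ converges uniformly, and that $H$ converges in $C^2_{\rm loc}$. The proof needs a compactness result.

**Lemma 4.** *Let $0<n<5$. Take regular ordered binaries with $\kappa=H_c=1$ and $\Omega_k^2b_k^2\le K$. Then a subsequence does one of two things.*

*(1) It converges to a solution of (1) with $\Omega>0$ that satisfies the hypotheses of Lemma 1. In the limit, $4\pi\rho=H_+^n$ for $|\mathbf r|<b$ and $\rho=0$ outside.*

*(2) After normalization it lies on $\Gamma$, with $\epsilon_k\to0$.*

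*Proof.* At the maximum of $H_k$ we have $\Delta H_k\le0$, so $\Omega_k^2\le\frac12$. By Theorem 1(i), $4\pi\rho_k=(H_k)_+^n$ in the ball $|\mathbf r|<b_k$, and $H_k\le0$ on its boundary.

Suppose first that $b_k$ is bounded. In this ball $|\nabla H_k|$ is at most a constant times $b_k$. Since $H_c=1$, the radii $b_k$ are bounded away from zero, and the densities are uniformly Hölder continuous. Schauder estimates give a convergent subsequence. Its limit inherits the hypotheses of Lemma 1. The force balance in (2) gives $\Omega>0$. This is case (1).

Now suppose that $b_k\to\infty$.

*Step 1: the potential is bounded.* We have $\int p=\int\rho H/(n+1)\le2M$. The virial theorem then gives $\int\rho U\le2M(6+2K)$. From (1) and $\int\rho H>0$ we obtain $0<C\le6+\frac52K$. Hence $U\le1+C$ in the stars, and by the maximum principle everywhere.

*Step 2: the local limit.* Move the origin to a maximum of $H_k$ in $S_k$; it lies on the axis. On bounded sets the centrifugal force is $O(K/b_k)$. A subsequence of $H_k$ therefore converges in $C^1_{\rm loc}$ to a bounded function $h$ with $h(0)=1$.

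The balls of radius $b_k$ tend either to all space or to a half-space. In the second case, $h$ is bounded and harmonic in the complementary half-space and is nonpositive on its boundary. It is then nonpositive throughout that complement. In both cases,
$$-\Delta h=h_+^n\quad\text{in }\mathbb R^3,\qquad h\le1.$$
The Riesz decomposition gives $h=\ell+Ng$, with $g=h_+^n$ and $\ell$ constant.

If $\ell\ge0$, then $h$ is a positive entire solution. For $1<n<5$, no such solution exists, by the theorem of Gidas and Spruck [16]. For $n\le1$ we would have $-\Delta h\ge h$, which is impossible for a positive function on a large ball. Thus $\ell<0$.

*Step 3: the stars have bounded diameter.* Suppose that their diameters tend to infinity along a subsequence. Since $S_k$ is connected, for each integer $j$ there is a point $P_j$ with $|P_j|=j$ and $h(P_j)\ge0$. At this point $Ng\ge|\ell|$.

Fix $\delta$ with $\delta^2/2<|\ell|/3$. The ball of radius $\delta$ about $P_j$ contributes less than $|\ell|/3$ to $Ng(P_j)$. For $J\le j<2J$ and $J$ large, so does the region $|\mathbf r|>4J$, because $\int g/|\mathbf r|<\infty$. Therefore
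$$\int_{|\mathbf r|<4J}\frac{g\,d^3r}{\max(\delta,\,|\,j-|\mathbf r|\,|)}\ge\frac{4\pi|\ell|}3.$$
Summing over $j$ gives $\int_{|\mathbf r|<4J}g\ge cJ/\ln J$ with $c>0$. This makes $\int g/|\mathbf r|$ diverge, a contradiction.

*Step 4: identification.* By Step 3 the companion recedes to infinity, and $g$ has compact support. Theorem 2.2 of [17] states, in particular, that a bounded, compactly supported polytropic density in hydrostatic equilibrium in its own Newtonian field is radially nonincreasing about some point. So $h$ is the Lane–Emden function.

After normalization, $\theta_k\to\theta_0$ in $X$ and $\epsilon_k\to0$. The uniqueness in Lemma 3 gives case (2). ∎

*Proof of Theorem 2.* We first classify the limits in case (1) of Lemma 4. Such a limit satisfies (M). It has $H\ge0$ on the axial segment $[a,b]$, with $H=0$ at its ends. It has $H\le0$ on the disc $x=0$, $|\mathbf r|\le b$.

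Suppose that $H$ vanishes at a point $P$ of this disc. If $P\ne0$, then (M) shows that $|P|<b$ and that $H>0$ along the meridians from $P$. The stars touch at $P$.

If $P=0$, then $a=0$, since otherwise $H<0$ in $|\mathbf r|<a$ as before. Divide the inequalities of Lemma 1 on the axis by $x$, and let $x\to0$. This gives $\partial_x^2U\ge\partial_y^2U$ and $\partial_x^2U\ge\partial_z^2U$ at the origin. Since $\Delta U(0)=0$,
$$\partial_x^2H(0)\ge\Omega^2>0.\tag{7}$$
The stars then touch at the origin. In both situations we have (a).

Suppose instead that $H<0$ on the disc. Then $a>0$, and (4) holds by the same proof. If $H$ vanishes somewhere in $(a,b)$, or if $\partial_xH(b,0,0)=0$, we have (b); the inequality stated there follows from (5).

In the remaining case, the set $\{H\ge0\}$ in the half-ball $x\ge0$, $|\mathbf r|\le b$ is the closure of a single star. On its boundary $\nabla H\ne0$. Hence $\bar S_k\to\bar S$, and the limit is a regular binary, which belongs to $\mathcal C$.

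Now assume that none of (a), (b), (c) occurs. By Lemma 4, any infinite list of members of $\mathcal C$ has a subsequence that converges in $\mathcal C$, or that runs along $\Gamma$ to $\epsilon=0$. We can therefore choose $L$ so that all the normalized stars lie well inside $B$. We can then choose $\delta>0$ so that:

- Lemma 3 holds in this ball for $\epsilon\le\delta$;
- the only member of $\mathcal C$ with $\epsilon=\delta$ is $\theta_\delta$;
- $\mathcal C\cap\{\epsilon\ge\delta\}$ is compact.

Consider the fixed points in $\mathcal O\cap\{\epsilon\ge\delta\}$. Their component through $(\theta_\delta,\delta)$ is compact. By the usual separation lemma it has a bounded, relatively open neighborhood on whose closure $\mathcal T$ is compact, and on whose boundary there is no fixed point. We may arrange that $\theta_\delta$ is the only fixed point in its slice at $\epsilon=\delta$.

The Leray–Schauder degree of $I-\mathcal T$ on the slices is independent of $\epsilon$ [18]. It equals $\pm1$ at $\epsilon=\delta$, by Lemma 3. It equals zero for $\epsilon\ge\frac12$, where the slices are empty. This is a contradiction. ∎

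The proof also gives the law of approach to contact. For convergent binaries with $a_k\to0$, the ratio $\partial_xH_k(a_k,0,0)/a_k$ tends to the positive number (7). The polar gravity stays between positive constants, by Lemma 1. Thus **$\chi$ is bounded above and below by positive multiples of the gap**.

We can compare these statements with Table I of TGB. In their notation, $b=d/2+a_{1,\rm opp}$ and $a=d/2-a_1$.

- The closest configurations for their five indices have $\Omega^2b^3/2M$ between $0.75$ and $0.80$. A far-side cusp requires at least $1$.
- For $\gamma=2$, the closest configuration has $\Omega^2b^2/H_c\approx0.64$.
- For $\gamma=2$, the last two rows give $\chi R_0/a\approx1.67$ and $1.78$, consistent with the linear law.

Their density contours show no pinching. All this points to (a), but it does not prove that (b) and (c) are absent.

Inequality (6) uses only the shape of the density, so it also bears on stars with internal motion. For a stationary velocity $\mathbf u$ in the corotating frame, such as the irrotational one, (1) is replaced by
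$$(\mathbf u\cdot\nabla)\mathbf u+2\boldsymbol\Omega\times\mathbf u=\nabla\big(U+\tfrac12\Omega^2\varpi^2-H\big),\qquad\mathbf u\cdot\nabla H=-(\gamma-1)H\,\nabla\cdot\mathbf u.\tag{8}$$

**Proposition 1.** *Let two detached identical polytropes satisfy (8), with a density satisfying the hypotheses of Lemma 1. Suppose that $\mathbf u$ is Lipschitz on $\bar S$ and that $H$ extends to a $C^1$ function near $\bar S$. Then the inner point $P=a\mathbf e$ is not an isolated zero of $\nabla H$ on the surface.*

*Proof.* We use the fact, familiar from the theory of vacuum boundaries [19], that Lipschitz flows preserve the order of vanishing of $H$.

Extend $\mathbf u$ to a Lipschitz field, with flow $F_t$. By (8), $|\mathbf u\cdot\nabla H|\le cH$. Thus $F_t$ is a bi-Lipschitz map of $S$ onto itself, and $H\circ F_t/H$ lies between $e^{-c|t|}$ and $e^{c|t|}$.

If $\nabla H(P)=0$, then $H=o(|\mathbf r-F_tP|)$ near $F_tP$, and so $\nabla H(F_tP)=0$. If the zero is isolated, this forces $\mathbf u(P)=0$. The Euler equation then gives $\partial_xH(P)=\partial_xU(P)+\Omega^2a$. This is positive by (6), a contradiction. ∎

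The detached cusp extrapolated by TGB therefore cannot be an isolated regular one. If it forms, the velocity or enthalpy must lose the stated regularity, or the density must lose its ordering.

### C. Turning points of the total energy

Let $R_0$ be the radius of the spherical star with the same mass and equation of state. Let $2R=b-a$ and $d=a+b$. Let $\eta$ be the moment of inertia of the spherical $n=3$ polytrope in units of $MR_0^2$. Its tabulated value is $\eta\approx0.0754$ [2].

**Theorem 3.** *There are $\epsilon_0>0$ and $\gamma_1>4/3$ with the following property. For $4/3<\gamma<\gamma_1$, the energy $E$ and angular momentum $J$ along the constant-mass sequence $\Gamma$ have exactly one critical point, a common minimum. At this point, as $\gamma\downarrow4/3$,*
$$R/R_0\to e^{1/3},\qquad(3\gamma-4)(d/R_0)^3\to4e\eta\approx0.82,\qquad\chi\to1.$$

*Proof.* Write the total energy with kinetic term $J^2/(2\int\rho\varpi^2)$. Its variation at fixed equation of state is
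$$dE=\int\big(H-U-\tfrac12\Omega^2\varpi^2\big)\,d\rho+\Omega\,dJ.$$
At fixed mass this is the known relation $dE=\Omega\,dJ$ [20]. It thus suffices to study $J$.

For $n$ near $3$, formula (3) gives $\mathcal T=\mathcal T_0(\theta)+\epsilon^3\mathcal T_1(\theta,\epsilon)$. Both maps are $C^2$, with derivatives continuous in $n$. So $\theta_\epsilon$ is $C^2$ in $\epsilon$, and $\partial_\epsilon\theta_\epsilon$ is $\epsilon^2$ times a $C^1$ function, uniformly in $n$.

Let $m$ be the mass of the normalized star, and define
$$\Lambda=\ln\big[(\kappa/\kappa_0)(m/m_0)^{n-1}\big].$$
Lane–Emden scaling gives $R/R_0=e^{\Lambda/(3-n)}$. By the preceding paragraph, $\partial_\epsilon\Lambda=\epsilon^2g(\epsilon,n)$, with $g$ of class $C^1$ in $\epsilon$.

We compute $g(0,3)$. At $n=3$, write to first order in $\epsilon^3$
$$\theta_\epsilon=\theta_0+\epsilon^3\phi,\qquad\kappa=\kappa_0(1+k\epsilon^3),\qquad m=m_0+\epsilon^3m_1,\qquad\Omega^2=2m_0\epsilon^3.$$
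The spherical mean $\phi_0$ of $\phi$ satisfies
$$(\Delta+q)\phi_0=4m_0-k\kappa_0\theta_0^3.$$
Integrating gives $m_1=\frac43m_0-\phi_0'(1)$. The function $\psi=\phi_0-\frac k2\xi\theta_0'$ then satisfies
$$(\Delta+q)\psi=4m_0,\qquad m_1+\tfrac12km_0=\tfrac43m_0-\psi'(1).$$

The function $v=\theta_0+\xi\theta_0'$ solves $(\Delta+q)v=0$, with $v(1)=-m_0$ and $v'(1)=0$. Green's identity for $v$ and $\psi$ yields
$$\psi'(1)=8\int_0^1\theta_0\xi^2d\xi.$$
Integration by parts in the Lane–Emden equation gives
$$\eta m_0=\frac23\int_0^1\kappa_0\theta_0^3\xi^4d\xi=\frac23m_0-4\int_0^1\theta_0\xi^2d\xi.$$
Hence $k+2m_1/m_0=4\eta$, so that $g(0,3)=12\eta$. This agrees with the leading term of Eq. (2.38) of [2].

From $J=\Omega\int\rho\varpi^2$ we obtain
$$\frac J{(M^3R_0)^{1/2}}=\epsilon^{-1/2}\,j(\epsilon,n)\,\exp\frac{\Lambda}{2(3-n)},$$
where $j$ is positive and $C^2$ in $\epsilon$. For small $\epsilon$ and $n<3$, the derivative $dJ/d\epsilon$ therefore has the sign of $F-(3-n)$, where
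$$F=\frac{\epsilon^3g}{1-2\epsilon\,\partial_\epsilon\ln j}.$$

Choose $\epsilon_0$ small. Then $F$ increases strictly from zero on $[0,\epsilon_0]$, for all $n$ near $3$. When $3-n$ is small and positive, $dJ/d\epsilon$ thus changes sign exactly once, from negative to positive.

At that point, as $n\uparrow3$, we have $\epsilon^3\sim(3-n)/(12\eta)$ and $\Lambda/(3-n)\to1/3$. The stated limits follow from $d/R=1/\epsilon$, $3-n=n(3\gamma-4)$ and $\theta_\epsilon\to\theta_0$. ∎

The minimum arises because a nearly marginal star swells greatly under slow rotation, as in the model of [11]. Within the radially stable range, turning points are thus not confined to $\gamma\gtrsim1.8$.

## VI. SUMMARY

For binaries of identical stars we have proved the following.

- Along every synchronized sequence coming from large separation, the inner gravity exceeds $\Omega^2a$. Hence $\chi$ cannot vanish before contact, for any equation of state of the stated class.
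- A cusp on the far side requires $\Omega^2b^3\ge2M$.
- For every $\gamma>6/5$, the synchronized family continues globally from infinite separation. It reaches contact, a pinch or far-side cusp, or a pressureless limit.
- With an ordered density, a Lipschitz velocity and a $C^1$ enthalpy, irrotational stars have no isolated detached cusp at the inner point.
- Synchronized turning points exist for $\gamma$ just above $4/3$, at $d/R_0\sim[4e\eta/(3\gamma-4)]^{1/3}$.

We have not excluded alternatives (b) and (c) of Theorem 2, so we have not proved that every synchronized sequence reaches contact. Nor have we constructed irrotational sequences, or derived the numerical thresholds $1.8$ and $2.3$.
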